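\documentclass{amsproc}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rbar}{\overline{\R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\gal}{^{\circ}}
\newcommand{\dg}{\partial\gal g}
\newcommand{\set}[2]{\{#1\mid\,#2\}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ldom}{ldom}
\DeclareMathOperator{\udom}{udom}
\DeclareMathOperator{\idom}{idom}
\DeclareMathOperator{\intt}{int}

\begin{document}
\title[Removable Sets and Functional Galois Connections]{Removable sets and
the covering theorem for Functional Galois Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

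\begin{abstract}
We give a short proof of the theorem of Akian, Gaubert and Kolokoltsov
which relates the existence and uniqueness of a lower semicontinuous solution
of $Bf=g$, for a functional Galois connection $B$, to coverings by inverses of
subdifferentials. One finite subcover argument describes all the solutions,
and the existence and uniqueness criteria are read off from this description.
We also obtain an exact uniqueness criterion that needs no quasi-continuity
assumption.
\end{abstract}
\maketitle

\section{Introduction}
A (dual) \emph{functional Galois connection} is a pair of maps
$B:\sF\to\sG$ and $B\gal:\sG\to\sF$, between lattices of functions with values
in $\rbar=\R\cup\{\pm\infty\}$, such that
\begin{equation}\label{galois}
Bf\leq g\iff B\gal g\leq f\qquad\text{for all } f\in\sF,\ g\in\sG .
\end{equation}
The Legendre-Fenchel transform is the model case. Moreau
conjugacies~\cite{Mor70} and, up to a change of sign, max-plus linear operators
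with a kernel are further instances. Throughout, $X$ and $Y$ are nonempty
Hausdorff spaces, $\sF$ consists of the lower semicontinuous (l.s.c.)\ maps
$Y\to\rbar$, and $\sG=\rbar^X$. For $g\in\sG$ and $X'\subset X$, we study
\begin{align*}
(\sP):&\quad\text{find } f\in\sF\text{ with } Bf=g;\\
(\sP'):&\quad\text{find } f\in\sF\text{ with } Bf\leq g\text{ on $X$ and }
Bf=g\text{ on }X'.
\end{align*}

For finite max-plus linear systems, Vorobyev~\cite{Vor67} and
Zimmermann~\cite{Zim76} reduced solvability to a set covering condition, and
unique solvability to the minimality of the covering. Their method describes
the whole solution set, see Butkovi\v{c}~\cite{But03}. Akian, Gaubert and
Kolokoltsov~\cite{AGK05a}, after the announcement~\cite{AGK02}, extended the two
criteria to functional Galois connections. Their covering sets are inverses of
generalised subdifferentials, close to those of Mart\'\i nez-Legaz and
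Singer~\cite{MLS95}. They later applied the criteria to large
deviations~\cite{AGK05b} and to countable assignment problems~\cite{AGK09}.
The proof in~\cite{AGK05a} is the only one we know in this generality.

We prove here their existence theorem and their three uniqueness theorems
\cite[Theorems~3.5, 4.6, 4.7 and~4.10]{AGK05a}, under the original hypotheses.
Put $h=B\gal g$, and call a set of indices \emph{removable} if the covering
survives its deletion. Under the compactness assumptions of~\cite{AGK05a},
we show directly that
\[
f\in\sF\text{ solves }(\sP')\iff f\geq h\text{ and }\{f>h\}\text{ is removable.}
\]
So a solution exists exactly when the empty set is removable
(Section~\ref{sec-exis}). Moreover, the sets $\{f>h\}$, $f\in\sF$, form a
topology. So the solution is unique exactly when no nonempty open set of this
topology is removable, and the criterion of~\cite{AGK05a} follows by comparing
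two topologies (Section~\ref{sec-uniq}). Two examples are given in
Section~\ref{sec-ex}.

The original proof goes through ten auxiliary statements. Most of them serve
to compare the subdifferentials of $f$, of $B\gal g$ and of $g$, or to transfer
semicontinuity between the kernels of $B$ and $B\gal$. The proof below uses
only the subdifferential of $g$, and needs no semicontinuity property of the
kernel of $B\gal$. It rests on one compactness lemma and on a one-line property
of quasi-continuous maps.

Several ingredients come from earlier work. The displayed equivalence is
classical for finite systems, and its ``only if'' part is an intermediate step
in the proof of~\cite[Theorem~4.6]{AGK05a}. Our lemma is a Weierstrass argument,
as is~\cite[Theorem~3.25]{AGK05a}, from whose proof we take the coercivity
estimate. The property of quasi-continuous maps is essentially
\cite[Lemma~4.11]{AGK05a}, and the perturbations of $h$ used to build second
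solutions are also from that paper. The topology is that of ``attentive''
convergence in~\cite[Chapter~8]{RW98}; we have not seen it used for this
problem. No outside result is invoked before Section~\ref{sec-ex}.

\section{Kernels of Functional Galois Connections}\label{sec-ker}
We recall how $B$ is represented by a kernel, following~\cite{MLS90}
and~\cite[Section~2]{AGK05a}. Let $\delta_y^s$ take the value $s$ at $y$ and
$+\infty$ elsewhere. Set $b(x,y,s)=B\delta_y^s(x)$ and
$b\gal(y,x,t)=B\gal\delta_x^t(y)$. By~\eqref{galois} with $g=\delta_x^t$, we have
$Bf(x)\leq t$ if, and only if, $b\gal(y,x,t)\leq f(y)$ for all $y$.
The choice $f=\delta_y^s$ gives
\begin{equation}\label{scalar}
b(x,y,s)\leq t\iff b\gal(y,x,t)\leq s .
\end{equation}
These two equivalences give the first formula below, and the second is symmetric:
\[
Bf(x)=\sup_{y\in Y}b(x,y,f(y)),\qquad
B\gal g(y)=\sup_{x\in X}b\gal(y,x,g(x)).
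\]

The standing assumptions of~\cite{AGK05a}, whose labels we keep, concern a set
$\sS\subset X\times Y$:
\begin{itemize}
\item[(A1)] each section $\sS_x=\set{y}{(x,y)\in\sS}$ is nonempty;
\item[(A2)] each section $\sS^y=\set{x}{(x,y)\in\sS}$ is nonempty;
\item[(A3)] if $(x,y)\in\sS$, then $b(x,y,\cdot):\rbar\to\rbar$ is bijective;
\item[(A4)] if $(x,y)\notin\sS$, then $b(x,y,\cdot)\equiv-\infty$.
\end{itemize}
They are in force from now on. By~\eqref{scalar}, $b(x,y,\cdot)$ is nonincreasing.
For $(x,y)\in\sS$ it is therefore a decreasing homeomorphism of $\rbar$, and
\eqref{scalar} identifies its inverse as $b\gal(y,x,\cdot)$. In particular,
$b(x,y,\cdot)$ is continuous for every pair $(x,y)$.

\section{Existence and Description of the Solutions}\label{sec-exis}
\subsection{Statement of the Results}
For an $\rbar$-valued map $p$, write $\ldom p=\{p<+\infty\}$,
$\udom p=\{p>-\infty\}$ and $\dom p=\ldom p\cap\udom p$. Let $\idom p$ be the set
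of points of $\dom p$ near which $p$ is bounded above. We fix $g\in\sG$ and
$X'\subset X$, and put
\[
h=B\gal g,\qquad Y'=\ldom h,\qquad X_+=X'\cap\udom g .
\]
The \emph{subdifferential} of $g$ at $x$ is
\begin{equation}\label{subdiff}
\dg(x)=\set{y\in\sS_x}{b\gal(y,x,g(x))=h(y)}
=\set{y\in\sS_x}{b(x,y,h(y))=g(x)} .
\end{equation}
We set $\dom\dg=\set{x}{\dg(x)\neq\emptyset}$, and we abbreviate
$(\dg)^{-1}(y)=\set{x}{y\in\dg(x)}$ to $\Gamma(y)$.

The kernel $b$ is \emph{coercive} if, for all $x\in X$, all neighbourhoods $V$
of $x$ and all $\alpha,\beta\in\R$, the set
\begin{equation}\label{coercive}
\set{y\in Y}{b(z,y,b\gal(y,x,\alpha))\leq\beta\ \text{ for all }z\in V}
\end{equation}
is relatively compact. The remaining assumptions of~\cite{AGK05a} are:
\begin{itemize}
\item[(A5)] $Y$ is discrete;
\item[(A5)$'$] $h>-\infty$ on $Y$, and $b(x,\cdot,s)$ is continuous for all
$x\in X$ and $s\in\R$;
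\item[(A6)] $\set{y}{b(x,y,h(y))\geq\alpha}$ is relatively compact for all
$x\in X$ and $\alpha\in\R$;
\item[(A6)$'$] $b$ is coercive, and $X_+\subset\idom g$.
\end{itemize}
We say that (H) holds when one of (A5), (A5)$'$ and one of (A6), (A6)$'$ hold.
A finite space $Y$ is discrete and compact, so (H) holds in that case.

\begin{theorem}[{\cite[Theorem~3.5]{AGK05a}}]\label{th-exis}
Among the conditions
\begin{itemize}
\item[(i)] $(\sP')$ is solvable,
\item[(ii)] $X'\subset\dom\dg$,
\item[(iii)] the sets $\Gamma(y)$, $y\in Y$, cover $X'$,
\item[(iv)] the sets $\Gamma(y)$, $y\in Y'$, cover $X_+$,
\item[(v)] the sets $\Gamma(y)$, $y\in\dom h$, cover $X'\cap\dom g$,
\end{itemize}
{\rm(ii)}, {\rm(iii)} and {\rm(iv)} are equivalent, and they imply {\rm(i)} and
{\rm(v)}. Conversely, {\rm(i)} implies {\rm(iv)} under {\rm(H)}, and {\rm(v)}
implies {\rm(iv)} if $X_+\subset\idom g$. All five conditions hold if
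$g\equiv+\infty$ or $g\equiv-\infty$.
\end{theorem}

\begin{definition}
A set $U\subset Y$ is \emph{removable} if it contains none of the sets $\dg(x)$,
$x\in X_+$.
\end{definition}
Every subset of a removable set is removable. We shall derive
Theorem~\ref{th-exis} and the uniqueness results from the following description.

\begin{theorem}\label{th-all}
Let $f\in\sF$. If $f\geq h$ and $\{f>h\}$ is removable, then $f$ solves $(\sP')$.
Under {\rm(H)}, the converse is true.
\end{theorem}

\subsection{Proofs of Theorems~\ref{th-all} and~\ref{th-exis}}
By~\eqref{galois}, $Bf\leq g$ means $f\geq h$, and then
$b(x,y,f(y))\leq b(x,y,h(y))\leq g(x)$ for all $x$ and $y$. Since $b(x,y,\cdot)$ is
a decreasing bijection for $y\in\sS_x$, and is identically $-\infty$ otherwise,
we read from~\eqref{subdiff}:
\begin{itemize}
\item[(a)] if $y\in\dg(x)$, then $h(y)$ is $+\infty$, finite or $-\infty$
according as $g(x)$ is $-\infty$, finite or $+\infty$;
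\item[(b)] if $g(x)=-\infty$, then $\dg(x)=\sS_x\neq\emptyset$;
\item[(c)] if $g(x)>-\infty$ and $f\geq h$, then $b(x,y,f(y))=g(x)$ if, and only
if, $y\in\dg(x)$ and $f(y)=h(y)$.
\end{itemize}
By (a), $\dg(x)\subset Y'$ for $x\in X_+$. Thus $U$ is removable exactly when the
sets $\Gamma(y)$, $y\in Y'\setminus U$, cover $X_+$.

\begin{lemma}\label{lem}
Assume {\rm(A5)} or {\rm(A5)$'$}. Let $f\in\sF$ and $x\in X$ satisfy $f\geq h$ and
$Bf(x)=g(x)$. Suppose that $b(x,y,f(y))\leq\alpha$ for all $y$ outside a compact
set $K$, where $\alpha<g(x)$. Then $f(y)=h(y)$ for some $y\in\dg(x)$.
\end{lemma}
\begin{proof}
Suppose not. By (c), for each $y\in Y$ there is a real $t_y$ with
$b(x,y,f(y))<t_y<g(x)$. The inequality $b(x,y',f(y'))<t_y$ persists for $y'$ in a
neighbourhood of $y$. Under (A5), take $\{y\}$. Under (A5)$'$, we have
$f(y)>-\infty$, so the continuity of $b(x,y,\cdot)$ gives a real $s<f(y)$ with
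$b(x,y,s)<t_y$; take the open set $\{f>s\}\cap\{b(x,\cdot,s)<t_y\}$.
Finitely many of these neighbourhoods cover $K$. Hence
$Bf(x)\leq\max(\alpha,t_{y_1},\dots,t_{y_n})<g(x)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-all}]
Let $f\geq h$, with $\{f>h\}$ removable. Then $Bf\leq g$, with equality wherever
$g=-\infty$. For $x\in X_+$, some $y\in\dg(x)$ has $f(y)=h(y)$, so $Bf(x)=g(x)$
by~(c).

Conversely, assume (H) and let $f$ solve $(\sP')$, so that $f\geq h$. Fix
$x\in X_+$ and a real $\alpha<g(x)$. The set $L=\set{y}{b(x,y,h(y))\geq\alpha}$
is relatively compact. Under (A6) this is assumed. Under (A6)$'$, $g$ is bounded
above by a real $\beta$ on a neighbourhood $V$ of $x$. Each $y\in L$ lies in
$\sS_x$, hence satisfies $h(y)\leq b\gal(y,x,\alpha)$, and so
\[
b(z,y,b\gal(y,x,\alpha))\leq b(z,y,h(y))\leq g(z)\leq\beta\qquad(z\in V).
\]
Thus $L$ is contained in the set~\eqref{coercive}. Now Lemma~\ref{lem}, with
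$K=\overline L$, shows that $\dg(x)\not\subset\{f>h\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-exis}]
Conditions (ii) and (iii) say that $\dg(x)\neq\emptyset$ for all $x\in X'$.
By (a), conditions (iv) and (v) say the same for $x\in X_+$ and for
$x\in X'\cap\dom g$ respectively. Together with (b), this proves all the assertions
relating (ii)--(v). Condition (iv) also says that $\emptyset$ is removable.
So Theorem~\ref{th-all} shows that (iv) makes $h$ a solution, and that (i) implies
(iv) under (H). If $g\equiv-\infty$, then (ii) follows from (b). If
$g\equiv+\infty$, then $h\equiv-\infty$ by~\eqref{galois}, so $\dg(x)=\sS_x$ and
(ii) holds again.
\end{proof}

\section{Uniqueness of the Solution}\label{sec-uniq}
\subsection{Statement of the Results}
In our terminology, \cite[Definition~4.1]{AGK05a} reads as follows.

\begin{definition}\label{def-ess}
Assume the covering condition (iv). A point $y\in Y'$ is \emph{algebraically
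essential} if $\{y\}$ is not removable. It is \emph{topologically essential} if
none of its open neighbourhoods in $Y'$ is removable. These points form sets
$Z_a$ and $Z_t$ respectively. The covering is \emph{topologically minimal} if
$Z_t=Y'$.
\end{definition}

A map $p$ is \emph{quasi-continuous} if the preimage of each open set lies in the
closure of its own interior. It is \emph{quasi-continuous on its domain} if its
restriction to $\dom p$ has this property.

\begin{theorem}[{\cite[Theorem~4.6]{AGK05a}}]\label{th-ess}
Assume {\rm(H)} and {\rm(iv)}. Then $(\sP')$ is solvable, and each solution $f$
satisfies $f\geq h$ on $Y$ and $f=h$ on $Z_a$. If $h$ is quasi-continuous on its
domain, then also $f=h$ on $\intt Z_t$, the interior of $Z_t$ in $Y'$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.7]{AGK05a}}]\label{th-uniq}
Consider the conditions
\begin{itemize}
\item[(U)] $(\sP')$ has exactly one solution,
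\item[(M)] the sets $\Gamma(y)$, $y\in Y'$, form a topologically minimal covering
of $X_+$.
\end{itemize}
If {\rm(iv)} or {\rm(H)} holds, then {\rm(U)} implies {\rm(M)}. If {\rm(H)} holds
and $h$ is quasi-continuous on its domain, for instance if $Y$ is finite, then
{\rm(U)} and {\rm(M)} are equivalent.
\end{theorem}

Quasi-continuity can be dispensed with by changing the topology. Since $\sF$ is
stable under arbitrary suprema and finite infima, and contains the constants
$\pm\infty$, the sets $\{f>h\}$, $f\in\sF$, form a topology on $Y'$. We call it the
\emph{graph topology}. It has as a base the sets
\[
U\cap\{h<c\},\qquad U\text{ open in }Y,\quad c\in\R .
\]
Indeed, such a set is obtained by taking $f=c$ on $U$ and $f=-\infty$ elsewhere,
and $\{f>h\}=\bigcup_{c\in\R}(\{f>c\}\cap\{h<c\})$. So the graph topology is the
coarsest refinement of the topology of $Y'$ for which $h$ is continuous.
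We use it only where we name it.

\begin{theorem}\label{th-graph}
Assume {\rm(H)} and {\rm(iv)}. The set $Z$ of points of $Y'$ at which all
solutions of $(\sP')$ agree is the set of topologically essential points for the
graph topology. In particular, {\rm(U)} holds if, and only if, the covering is
topologically minimal for the graph topology.
\end{theorem}

The last result concerns $(\sP)$. The map $B$ is \emph{regular} if every $Bf$,
$f\in\sF$, is l.s.c.\ on $X$ and quasi-continuous on its domain. Condition
$(\mathcal C)$ asks that $Y$ have a basis of neighbourhoods $U$, each admitting an
$\varepsilon>0$ such that
\begin{equation}\label{condC}
\sup_{y\in U\cap\sS_x,\ s\in\R}\bigl(b(x,y,s)-b(x,y,s+\varepsilon)\bigr)<+\infty
\qquad\text{for all }x\in X .
\end{equation}

\begin{theorem}[{\cite[Theorem~4.10]{AGK05a}}]\label{th-P}
If $(\sP)$ has exactly one solution, then {\rm(M)} holds in each of these cases:
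\begin{enumerate}
\item $X'=\dom\dg$ and {\rm(A5)} holds;
\item $X'=\dom\dg$, {\rm(A5)$'$} holds and $Y$ is locally compact;
\item $X'=\idom g$, {\rm(A5)$'$} holds, $b$ is coercive, $B$ is regular,
$\dom g\subset\overline{\idom g}$, and either $Y$ is locally compact or
$(\mathcal C)$ holds.
\end{enumerate}
\end{theorem}

\subsection{Proofs of the Uniqueness Results}
Quasi-continuity enters only through the following fact.
\begin{itemize}
\item[(Q)] Let $p$ be quasi-continuous, $q$ l.s.c.\ and $O$ open. If $p<q$ at some
point of $O$, then $p<q$ on a nonempty open subset of $O$.
\end{itemize}
Indeed, if $w\in O$ and $p(w)<c<q(w)$, then the open neighbourhood $O\cap\{q>c\}$
of $w$ meets the interior of $\{p<c\}$.

\begin{proof}[Proof of Theorem~\ref{th-ess}]
By Theorem~\ref{th-all}, $h$ is a solution, and any solution $f$ is such that
$f\geq h$ and $\{f>h\}$ is removable. Hence $\{f>h\}$ misses $Z_a$.
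Let $h$ be quasi-continuous on its domain. It is then quasi-continuous on $Y'$,
since either $Y$ is discrete or $Y'=\dom h$. If $\{f>h\}$ met $\intt Z_t$, then
by (Q) it would contain a nonempty subset of $Z_t$ that is open in $Y'$.
This subset would be removable, against the definition of $Z_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-uniq}]
Under (H), condition (U) implies (iv) by Theorem~\ref{th-exis}. So assume (iv),
which makes $h$ a solution. If (M) fails, some removable open set $U\subset Y$
meets $Y'$. The map equal to $+\infty$ on $U$ and to $h$ elsewhere is l.s.c., and
it is a second solution by the first part of Theorem~\ref{th-all}.
The converse is Theorem~\ref{th-ess} with $Z_t=Y'$, because $f\geq h$ forces
$f=h=+\infty$ outside $Y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-graph}]
Replacing $f$ by $\max(f,h)$ does not change $\{f>h\}$. So, by
Theorem~\ref{th-all}, the sets $\{f>h\}$ with $f$ a solution are exactly the
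removable open sets of the graph topology. Their union is $Y'\setminus Z$, since
$h$ is the least solution. Outside $Y'$, all solutions equal $+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-P}]
A solution $f$ of $(\sP)$ satisfies $g=Bf\leq Bh\leq g$, so the unique solution
is $h$. Condition (iv) holds by Theorem~\ref{th-exis}: we have (ii) in cases (1)
and (2), and we have (i) and (H) in case (3).

Suppose that a removable open set $U\subset Y$ meets $Y'$. Shrinking $U$ around a
point of $Y'$, we may assume either that $\overline U$ is compact, and we then put
$\varepsilon=1$, or that we are in case (3) and~\eqref{condC} holds for some
$\varepsilon>0$. Let $f=h$ outside $U$. On $U$, let $f=+\infty$ in case (1), and
$f=h+\varepsilon$ in cases (2) and (3). Then $f\in\sF$, $f\geq h$ and
$\{f>h\}=U\cap Y'$. So $f$ solves $(\sP')$ by Theorem~\ref{th-all}, but it does not
solve $(\sP)$. The set $\Omega=\{Bf<g\}$ is thus nonempty and disjoint from $X'$.

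Let $x\in\Omega$. If $\overline U$ is compact, Lemma~\ref{lem} applies to $h$,
with $K=\overline U$ and $\alpha=Bf(x)$, and gives $\dg(x)\neq\emptyset$.
In cases (1) and (2) this means $x\in X'$, a contradiction.

In case (3), we claim that $\Omega\subset\dom g\cap\dom Bf$. Let $x\in\Omega$.
If $\overline U$ is compact, then $g(x)<+\infty$ by (a), since
$\dg(x)\neq\emptyset$ and $h>-\infty$. Otherwise, \eqref{condC} gives a real
$m\geq0$ with $b(x,y,h(y))\leq b(x,y,f(y))+m$ for all $y$, whence
$g(x)\leq Bf(x)+m<+\infty$. Also $Bf(x)>-\infty$, because $Bh(x)=g(x)>-\infty$
and $f$ and $h$ are finite at the same points. This proves the claim.

By regularity, $g=Bh$ is l.s.c.\ and $Bf$ is quasi-continuous on $\dom Bf$.
So (Q) provides an open set $V\subset X$ with
$\emptyset\neq V\cap\dom Bf\subset\Omega$. Then $V$ meets $\dom g$, and hence it
meets $\idom g=X'$. At a point of $V\cap X'$ the value $Bf=g$ is finite, so this
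point lies in $V\cap\dom Bf\subset\Omega$. This contradicts
$\Omega\cap X'=\emptyset$.
\end{proof}

\section{Two Examples of Moreau Conjugacies}\label{sec-ex}
Under (H) and (iv), Theorem~\ref{th-graph} gives $Z_a\subset Z\subset Z_t$.
Both inclusions can be strict.

\begin{example}
Take $X=X'=(0,1)$, $Y=[0,1]$, $b(x,y,s)=-|x-y|/x^2-s$ and $g\equiv0$.
Then $h=0$ on $(0,1]$ and $h(0)=-1$, and (A5)$'$ and (A6) hold. We have
$\dg(x)=\{x\}$, so the removable sets are the subsets of $\{0,1\}$.
By Theorem~\ref{th-all}, the solutions are the maps with $f=0$ on $(0,1]$ and
$-1\leq f(0)\leq0$. Thus
\[
Z_a=(0,1),\qquad Z=(0,1],\qquad Z_t=[0,1].
\]
Here (M) holds and (U) fails, so quasi-continuity cannot be omitted from
Theorem~\ref{th-uniq}. Theorem~\ref{th-graph} detects the failure, since
$\{0\}=\{h<0\}$ is open in the graph topology.
\end{example}

\begin{example}
Let $B$ be the Legendre-Fenchel transform on $\R^n$, let $g$ be an essentially
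smooth l.s.c.\ proper convex function, and let $X'=\idom g$, the interior of
$\dom g$. Then $h=g^\star$ is proper. The set~\eqref{coercive} is bounded, since
$b(z,y,b\gal(y,x,\alpha))=\langle z-x,y\rangle+\alpha$. So (H) holds.
The usual subdifferential $\partial g(x)$ is a singleton for $x\in X'$, where it
equals $\dg(x)$, and it is empty elsewhere~\cite[Theorem~26.1]{Roc70}. Its range
contains the relative interior $R$ of $\dom h$
\cite[Theorems~23.4 and~23.5]{Roc70}. Hence (iv) holds and $R\subset Z_a$.
Each $y\in\dom h$ is approached, along a segment, by points of $R$ at which $h$
tends to $h(y)$~\cite[Theorems~6.1 and~7.5]{Roc70}. So $R$ is dense in the graph
topology. As $Z$ is closed in that topology, $Z=Y'$, and $g^\star$ is the only
solution of $(\sP')$. This recovers~\cite[Corollary~6.4]{AGK05a}.
\end{example}

\end{document}
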